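\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem*{thma*}{Theorem~A}
\newtheorem*{thmb*}{Theorem~B}
\newtheorem*{thmc*}{Theorem~C}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{ntn}[lemma]{Notation}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\espan}{\operatorname{span}}
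\newcommand{\supp}{\operatorname{supp}}
\newcommand{\mat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\title[Uniqueness without a grading]{Uniqueness without a grading and the ideals of Exel--Pardo algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when the grading hypothesis can be omitted from the Graded Uniqueness Theorem of Hazrat, Pask, Sierakowski and Sims for the Exel--Pardo algebra $L_R(G,E)$. The answer is a condition on circuits, and it involves the coefficient ring only through its additive torsion. We also classify all two-sided ideals of $L_R(G,E)$, whether or not its groupoid is Hausdorff. For algebraic Katsura algebras we deduce an arithmetic criterion for every ideal to be graded.
\end{abstract}

\maketitle

\section*{Introduction}

Exel and Pardo \cite{EP} attached a $C^*$-algebra to each self-similar action of a group $G$ on a graph $E$. Its counterpart $L_R(G,E)$ over a commutative ring $R$ was defined for finite graphs in \cite{CEP}, and for row-finite graphs without sources by Hazrat, Pask, Sierakowski and Sims \cite{HPSS}. The latter authors identified $L_R(G,E)$ with a Steinberg algebra when the underlying groupoid is Hausdorff, a restriction that has since been lifted \cite{Cor,SS}. They also proved a Graded Uniqueness Theorem \cite[Theorem~A]{HPSS}: a $\ZZ$-graded $^*$-homomorphism on $L_R(G,E)$ is injective as soon as it is injective on the subalgebra
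\[
\Dd:=\espan_R\{p_{v,g}:v\in E^0,\ g\in G\}.
\]
Larki \cite{Lar} refined this theorem and extended it to higher-rank graphs, keeping the grading hypothesis. For Leavitt path algebras that hypothesis is superfluous precisely when every cycle has an entry. For Exel--Pardo algebras the corresponding condition turns out to be neither necessary nor sufficient.

Here we find the exact condition, and we go on to classify all ideals of $L_R(G,E)$. The results hold in the full generality of \cite{HPSS}. The action need not be faithful, pseudo-free or contracting, the groupoid need not be Hausdorff, and $R$ need not be a field.

The closest earlier work is of two kinds. For Cuntz--Pimsner rings, Carlsen and Ortega \cite{CO} described the graded ideals, and Carlsen, Ortega and Pardo \cite{COP} characterised ungraded uniqueness by the nonexistence of certain bimodule embeddings of ideals of the coefficient ring. Their criterion is not expressed in terms of an action, and they left the non-graded ideals unclassified. For Steinberg algebras over a field, Demeneghi \cite{Dem} showed that an ideal is determined by its restrictions to all the isotropy groups. Rigby and van den Hove \cite{RH} found which families of restrictions occur for Hausdorff groupoids over any commutative ring, and deduced the ideal lattices of Leavitt path algebras. For self-similar actions there are also simplicity criteria \cite{Aak,AS,CEPSS,SS}, descriptions of special classes of graded ideals \cite{CEP,Lar}, and a description of the primitive ideals of the $C^*$-algebra for pseudo-free actions whose vertex stabilisers do not contribute to the ideal structure \cite{CN}.

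Section~\ref{sec.one} sets up the algebras and the invariants that we need. A \emph{$G$-circuit} is a pair $(\alpha,g)$ with $\alpha$ a path of positive length and $s(\alpha)=g\cdot r(\alpha)$. It determines a unique infinite path $x=\alpha(g\cdot x)$, and an endomorphism $\theta(h)=g^{-1}\varphi(h,\alpha)g$ of the stabiliser of $x$. We call the circuit \emph{stationary} if each sequence $h,\theta(h),\theta^2(h),\dots$ is eventually constant. Let $C$ be the group of fixed points of $\theta$. For $n\ge|\alpha|$, consider the subgroups
\[
C_\beta=\{h\in C:h\cdot\beta=\beta,\ \varphi(h,\beta)=e_G\},\qquad \beta\in r(\alpha)E^n\setminus\alpha E^*.
\]
We let $\nu_n(\alpha,g)\ge0$ be the characteristic of the ring obtained from $\ZZ C$ by setting the sum of the elements of each finite $C_\beta$ equal to zero. Our main result is proved in Section~\ref{sec.two}.

\begin{thma*}[Uniqueness without a grading]
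For $(G,E,\varphi)$ and $R$ as in Notation~\ref{ntn}, the following are equivalent.
\begin{enumerate}
\item Every ring homomorphism on $L_R(G,E)$ that is injective on $\Dd$ is injective.
\item For every stationary $G$-circuit $(\alpha,g)$ and every $n\ge|\alpha|$, multiplication by $\nu_n(\alpha,g)$ is injective on $R$.
\end{enumerate}
\end{thma*}

For Hausdorff groupoids, (2) says that every \emph{stationary} $G$-circuit has an entry. For torsion-free groups it is again independent of $R$ (Corollary~\ref{cor.cases}). In general it can exclude any prescribed set of prime characteristics (Example~\ref{ex.primes}).

In Section~\ref{sec.three} we turn to arbitrary ideals. Write $\Gamma_x$ for the isotropy group at an infinite path $x$, and $H_x$ for its subgroup of elements of degree zero. Call $x$ \emph{periodic} if $\Gamma_x\ne H_x$, and let $P$ contain one path from each periodic orbit. Restriction of functions to $\Gamma_x$ takes an ideal $N$ of $L_R(G,E)$ to an ideal $N_x$ of $R\Gamma_x$. An ideal $\fa$ of $\Dd$ is \emph{invariant} if
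\[
\fa=\{a\in\Dd:s_e^*as_{e'}\in\fa\text{ for all }e,e'\in E^1\}.
\]
Given an ideal $I$ of $L_R(G,E)$, we write $f\in\widetilde I$ if there are finitely many infinite paths such that $fs_\beta\in I$ whenever $\beta$ is a prefix of none of them.

\begin{thmb*}[The ideal lattice]
For $(G,E,\varphi)$ and $R$ as in Notation~\ref{ntn}, the map
\[
N\mapsto\bigl(N\cap\Dd,\ (N_x)_{x\in P}\bigr)
\]
is an order isomorphism from the ideals of $L_R(G,E)$ onto the pairs $(\fa,(\fn_x)_{x\in P})$, ordered by componentwise inclusion, in which $\fa$ is an invariant ideal of $\Dd$ and each $\fn_x$ is an ideal of $R\Gamma_x$ satisfying
\[
I_x\subseteq\fn_x\subseteq\widetilde I_x\qquad\text{and}\qquad\fn_x\cap RH_x\subseteq I_x.
\]
Here $I$ is the ideal of $L_R(G,E)$ generated by $\fa$. The graded ideals correspond to the pairs with $\fn_x=I_x$ for all $x\in P$.
\end{thmb*}

Thus, once $\fa$ is fixed, there are no choices to make at aperiodic paths, and the choices at different periodic orbits are independent. Lemma~\ref{lem.explicit} computes $I_x$ and $\widetilde I_x$. Ideals of group rings cannot be eliminated from the answer, since $R[G\times\ZZ]$ is itself an Exel--Pardo algebra.

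For general groups we do not obtain a combinatorial test for all ideals to be graded; Remark~\ref{rem.limit} explains the obstacle. In Section~\ref{sec.four} we do obtain one for the Katsura algebras $\Oo^{\mathrm{alg}}_{A,B}(R)$ of \cite{HPSS}. Give each of the $A_{ij}$ edges with range $i$ and source $j$ the \emph{weight} $B_{ij}/A_{ij}$, and let $\rho(\beta)$ be the product of the weights along a path $\beta$.

\begin{thmc*}[Katsura algebras]
Let $A$ and $B$ be row-finite square integer matrices over the same finite or countable index set, where $A\ge0$ has no zero row. Let $R$ be a nonzero commutative unital ring.
\begin{enumerate}
\item The algebra $\Oo^{\mathrm{alg}}_{A,B}(R)$ has a nonzero ideal $N$ with $N\cap\Dd=0$ if and only if there is a closed path $\alpha$ such that either
\begin{enumerate}
\item $\rho(\alpha)=0$ and $\alpha$ has no entry, or
\item $\rho(\alpha)=\pm1$ and $\alpha\alpha\cdots$ is the only infinite path with range $r(\alpha)$ that contains no edge of weight zero.
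\end{enumerate}
\item It has a non-graded ideal if and only if there are a vertex $v$ and an integer $q\ge1$ such that
\begin{enumerate}
\item the weights of the prefixes of the closed paths at $v$ have bounded denominators, and
\item exactly one first-return path at $v$ has weight coprime to $q$.
\end{enumerate}
\end{enumerate}
\end{thmc*}

Applied to powers, condition (2a) forces every closed path at $v$ to have integer weight, so (2b) makes sense. The case $q=1$ is the failure of Condition~(K) for the graph. The cases $q>1$ have no counterpart for Leavitt path algebras.

\section{Exel--Pardo algebras and their circuits}
\label{sec.one}

This section recalls the algebras and their groupoid model. We then show how to test membership of an ideal locally, and we describe the isotropy at a periodic path.

\begin{ntn}\label{ntn}
Throughout, $R$ is a nonzero commutative unital ring, and $E$ is a countable graph with $0<|r^{-1}(v)|<\infty$ for every vertex $v$. A countable group $G$, with identity $e_G$, acts on $E$ by automorphisms, and $\varphi\colon G\times E^1\to G$ satisfies
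\[
\varphi(gh,e)=\varphi(g,h\cdot e)\varphi(h,e)\qquad\text{and}\qquad\varphi(g,e)\cdot v=g\cdot v
\]
for all $g,h\in G$, $e\in E^1$ and $v\in E^0$. We abbreviate $L_R(G,E)$ to $L$.
\end{ntn}

Paths $e_1e_2\cdots$ satisfy $s(e_i)=r(e_{i+1})$. We write $E^n$, $E^*$ and $E^\infty$ for the paths of length $n$, the finite paths and the infinite paths, and $Z(\beta)$ for the compact open set of infinite paths with prefix $\beta$. The action and the cocycle extend to $E^*$ by $\varphi(g,v)=g$ and
\[
g\cdot(\alpha\beta)=(g\cdot\alpha)(\varphi(g,\alpha)\cdot\beta),\qquad\varphi(g,\alpha\beta)=\varphi(\varphi(g,\alpha),\beta).
\]
So $G$ also acts on $E^\infty$. An element $h$ \emph{strongly fixes} $\beta$ if $h\cdot\beta=\beta$ and $\varphi(h,\beta)=e_G$.

The algebra $L$ is generated by elements $p_{v,g}$ and $s_e$ and their adjoints. With $p_v:=p_{v,e_G}$, the relations are
\begin{equation}\label{eq.rel}
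\begin{gathered}
p_{v,g}^*=p_{g^{-1}\cdot v,g^{-1}},\qquad p_{v,g}p_{w,h}=\delta_{v,g\cdot w}\,p_{v,gh},\\
s_e=s_ep_{s(e)},\qquad p_{v,g}s_e=\delta_{v,g\cdot r(e)}\,s_{g\cdot e}\,p_{g\cdot s(e),\varphi(g,e)},\\
s_e^*s_{e'}=\delta_{e,e'}\,p_{s(e)},\qquad p_v=\sum_{e\in vE^1}s_es_e^*.
\end{gathered}
\end{equation}
The generator $s_{e,g}$ of \cite{HPSS} is $s_ep_{s(e),g}$. We put $s_v=p_v$ and $s_{e_1\cdots e_n}=s_{e_1}\cdots s_{e_n}$. The underlying $R$-algebra does not depend on the involution chosen on $R$. Ideals are two-sided and need not be self-adjoint. They are $R$-submodules because $L$ has local units.

The triples $(\alpha,g,\beta)$ with $s(\alpha)=g\cdot s(\beta)$, together with $0$, form an inverse semigroup $\Ss$ in which $(\alpha,g,\beta)^*=(\beta,g^{-1},\alpha)$ and
\[
(\alpha,g,\beta)(\beta\mu,h,\lambda)=(\alpha(g\cdot\mu),\varphi(g,\mu)h,\lambda).
\]
A product is zero if neither inner path is a prefix of the other. The map $(\alpha,g,\beta)\mapsto s_\alpha p_{s(\alpha),g}s_\beta^*$ is multiplicative and its image spans $L$ \cite{HPSS}. We use the same letter for an element of $\Ss$ and for its image.

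The element $\xi=(\alpha,g,\beta)$ has degree $|\alpha|-|\beta|$ and acts on $Z(\beta)$ by $\beta y\mapsto\alpha(g\cdot y)$. Let $\Gg$ be the groupoid of germs of this action. Thus $[\xi,x]=[\xi',x]$ exactly when $\xi(\mu,e_G,\mu)=\xi'(\mu,e_G,\mu)$ for some prefix $\mu$ of $x$. The compact open bisections $\Theta_\xi=\{[\xi,x]:x\in Z(\beta)\}$ form a basis for $\Gg$, and their indicator functions span the Steinberg algebra $A_R(\Gg)$. The degree passes to a homomorphism $\deg\colon\Gg\to\ZZ$, which induces the grading. The next result is known, and we include the short argument for convenience.

\begin{prop}[\cite{Cor,SS}]\label{prop.model}
The surjective homomorphism $L\to A_R(\Gg)$, $\xi\mapsto1_{\Theta_\xi}$, of \cite{HPSS} is an isomorphism.
\end{prop}
\begin{proof}
Let $f=\sum_ir_i\xi_i$ lie in the kernel and let $x\in E^\infty$. If $\mu$ is a long enough prefix of $x$, then right multiplication by $s_\mu s_\mu^*$ kills the $\xi_i$ that are undefined at $x$, and identifies any two with the same germ at $x$. Hence $fs_\mu s_\mu^*=0$. Compactness of $Z(v)$ and the last relation in \eqref{eq.rel} give $fp_v=0$ for all $v$, so $f=0$.
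\end{proof}

From now on elements of $L$ are functions on $\Gg$. In particular $s_\mu s_\mu^*=1_{Z(\mu)}$.

\subsection{Localising an ideal}
Let $\Gg_{yx}$ be the set of arrows from $x$ to $y$, let $\Gamma_x=\Gg_{xx}$, and let $H_x$ be the kernel of $\deg$ on $\Gamma_x$. We identify finite linear combinations of arrows with finitely supported functions on $\Gg$; these need not lie in $L$. For $f\in L$ put
\[
f_{yx}:=\sum_{\gamma\in\Gg_{yx}}f(\gamma)\gamma.
\]
This sum is finite. The matrix $(f_{yx})$ has finitely many nonzero entries in each row and column, and
\begin{equation}\label{eq.matrix}
(ff')_{zx}=\sum_yf_{zy}f'_{yx}.
\end{equation}
For an ideal $N$ let $N_{yx}=\{f_{yx}:f\in N\}$ and $N_x=N_{xx}$. Multiplying by bisections through given arrows shows that
\begin{equation}\label{eq.translate}
N_{y'x'}=\gamma N_{yx}\eta\qquad(\gamma\in\Gg_{y'y},\ \eta\in\Gg_{xx'}).
\end{equation}
In particular $N_x$ is an ideal of $R\Gamma_x$. Finally let
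\[
\Sigma_N(f):=\{(y,x):f_{yx}\notin N_{yx}\}.
\]
The first two parts of the next lemma are a form of the local principle of \cite{Dem,RH}. The third is special to our groupoids.

\begin{lemma}\label{lem.local}
Let $N$ be an ideal of $L$ and let $f\in L$.
\begin{enumerate}
\item If $f_{yx}\in N_{yx}$, then $1_Uf1_V\in N$ for all sufficiently small compact open neighbourhoods $U$ of $y$ and $V$ of $x$.
\item We have $f\in N$ if and only if $\Sigma_N(f)=\emptyset$.
\item The entry $f_{yx}$ is homogeneous for all but finitely many pairs $(y,x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) After subtracting an element of $N$ we may suppose that $f_{yx}=0$. Write $f=\sum_ir_i1_{\Theta_i}$ with $\Theta_i=\Theta_{\xi_i}$. The image of $\Theta_i$ under $(r,s)$ is compact, hence closed. So if $\Theta_i$ misses $\Gg_{yx}$, then $U\Theta_iV=\emptyset$ for small $U$ and $V$. If $\Theta_i$ and $\Theta_j$ contain the same arrow $\gamma\in\Gg_{yx}$, then $\Theta_iV=\Theta_jV$ once $V\subseteq s(\Theta_i\cap\Theta_j)$. The coefficients of the $\Theta_i$ containing $\gamma$ add up to $f(\gamma)=0$. Hence $1_Uf1_V=0$.

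(2) Suppose that $\Sigma_N(f)=\emptyset$, and choose a compact open $W$ with $f=1_Wf1_W$. Finitely many rectangles as in (1) cover $W\times W$. So $W$ has a finite partition into compact open sets $W_i$ with every $1_{W_i}f1_{W_j}$ in $N$. Summing gives $f\in N$. The converse is trivial.

(3) If $f_{yx}$ is not homogeneous, then $\xi_i\cdot x=y=\xi_j\cdot x$ for some $\xi_i,\xi_j$ of different degrees. Suppose that $x\ne x'$ lie in the domain of $\xi\in\Ss$ and that their longest common prefix has length $n$. Then that of $\xi\cdot x$ and $\xi\cdot x'$ has length $n+\deg\xi$. So $\xi_i$ and $\xi_j$ agree at no more than one point.
\end{proof}

\begin{lemma}\label{lem.core}
Let $N$ be an ideal of $L$ and let $I$ be the ideal generated by $N\cap\Dd$.
\begin{enumerate}
\item The ideal $I$ is graded and contains every homogeneous element of $N$.
\item Every homogeneous element of $N_{yx}$ lies in $I_{yx}$.
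\item The set $\Sigma_I(f)$ is finite for every $f\in N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is the argument of \cite[Theorem~A]{HPSS}. The generators of $I$ have degree zero, so $I$ is graded. If $f\in N$ has degree $k$ and $n$ is large, then
\[
f=\sum_{\alpha\in E^{n+k},\ \beta\in E^n}s_\alpha(s_\alpha^*fs_\beta)s_\beta^*,
\]
where the sum is finite and each $s_\alpha^*fs_\beta$ lies in $N\cap\Dd$.

For (2), let $b\in N_{yx}$ be homogeneous and choose a homogeneous $f\in L$ with $f_{yx}=b$. By Lemma~\ref{lem.local}(1) some $1_Uf1_V$ with the same entry at $(y,x)$ lies in $N$. It lies in $I$ by (1). Part (3) follows from (2) and Lemma~\ref{lem.local}(3).
\end{proof}

\subsection{Circuits}
The notion of a $G$-circuit and its associated fixed point come from \cite[Section~14]{EP}. Let $(\alpha,g)$ be a $G$-circuit, so that $|\alpha|\ge1$ and $s(\alpha)=g\cdot r(\alpha)$. Put
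\[
v=r(\alpha),\qquad t=(\alpha,g,v)\in\Ss.
\]
Then $t^n=(\alpha^{(n)},g_n,v)$ with $|\alpha^{(n)}|=n|\alpha|$. The sets $t^n\cdot Z(v)=Z(\alpha^{(n)})$ decrease to a single path $x$, which is the unique fixed point of $t$. We call it the \emph{fixed path} of the circuit and put $\tau=[t,x]\in\Gamma_x$.

Let $G_x$ be the stabiliser of $x$ in $G$. Since $x=\alpha(g\cdot x)$, the formula
\[
\theta(h)=g^{-1}\varphi(h,\alpha)g
\]
defines an endomorphism of $G_x$. For $h\in G_x$ let $[h]\in H_x$ be the germ of $(v,h,v)$ at $x$. We extend $\theta$, $h\mapsto[h]$ and $h\mapsto p_{v,h}$ linearly to $RG_x$, so that $(p_{v,a})_{xx}=[a]$. This notation is in force whenever a circuit is given.

\begin{defn}\label{def.nu}
Let $(\alpha,g)$ be a $G$-circuit and let $C=\{h\in G_x:\theta(h)=h\}$. The circuit is \emph{stationary} if for each $h\in G_x$ some $\theta^n(h)$ lies in $C$. It \emph{has an entry} if $vE^{|\alpha|}\ne\{\alpha\}$. For $\beta\in vE^*$ let $C_\beta$ be the group of elements of $C$ that strongly fix $\beta$. For $n\ge|\alpha|$ let $\Omega_n=vE^n\setminus\alpha E^*$. Writing $\widehat K$ for the sum of the elements of a finite group $K$, we define $\nu_n=\nu_n(\alpha,g)$ to be the characteristic of the ring
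\[
\ZZ C\big/\bigl\langle\,\widehat{C_\beta}:\beta\in\Omega_n,\ |C_\beta|<\infty\,\bigr\rangle.
\]
The zero ring has characteristic $1$.
\end{defn}

Thus $\nu_n=1$ if some $C_\beta$ with $\beta\in\Omega_n$ is trivial, and $\nu_n=0$ if none of them is finite. When $C$ is finite, $\nu_n$ is the optimal denominator of a norm relation in the sense of \cite{BFHP}. Note that $C$ permutes the finite set $\Omega_n$, that $hC_\beta h^{-1}=C_{h\cdot\beta}$ for $h\in C$, and that $C_\beta\subseteq C_{\beta\mu}$.

\begin{lemma}\label{lem.circuit}
Every $G$-circuit has the following properties.
\begin{enumerate}
\item For $h\in G_x$ we have $p_{v,h}t=tp_{v,\theta(h)}$ and $\tau^{-1}[h]\tau=[\theta(h)]$.
\item We have $[h]=[k]$ if and only if $\theta^n(h)=\theta^n(k)$ for some $n$. Every element of $H_x$ has the form $\tau^n[h]\tau^{-n}$. So $H_x\cong\varinjlim(G_x,\theta)$.
\item The circuit is stationary if and only if $\tau$ commutes with $H_x$. In that case $h\mapsto[h]$ is an isomorphism $C\to H_x$.
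\end{enumerate}
Moreover, every isotropy arrow of positive degree is conjugate in $\Gg$ to the arrow $\tau$ of some $G$-circuit.
\end{lemma}
\begin{proof}
In $\Ss$ we have $(v,h,v)t=(\alpha,\varphi(h,\alpha)g,v)=t(v,\theta(h),v)$, which gives (1). Since $t^nt^{*n}=(\alpha^{(n)},e_G,\alpha^{(n)})$, we have $[h]=[k]$ if and only if $(v,h,v)t^n=(v,k,v)t^n$ for some $n$. This says that $\theta^n(h)=\theta^n(k)$. For large $n$, a given element of $H_x$ is the germ of some $(\alpha^{(n)},k,\alpha^{(n)})=t^n(v,g_n^{-1}kg_n,v)t^{*n}$, and $g_n^{-1}kg_n$ then fixes $x$. This proves (2), and (3) follows from (1) and (2).

An isotropy arrow of positive degree has the form $[(\beta\alpha,g,\beta),\beta x]$ with $|\alpha|\ge1$ and $x=\alpha(g\cdot x)$. So $(\alpha,g)$ is a $G$-circuit, and $[(\beta,e_G,s(\beta)),x]$ conjugates its arrow $\tau$ to the given one.
\end{proof}

\section{Proof of Theorem~A}
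\label{sec.two}

By Lemma~\ref{lem.core}, an ideal that meets $\Dd$ trivially consists of finitely supported functions. This leaves two questions. The first is when $R\Gamma_x$ has a nonzero ideal that meets $RH_x$ trivially. Proposition~\ref{prop.groupring} answers it and leads to stationary circuits. The second is when $L$ contains a nonzero function supported in $\Gamma_x$. Lemmas~\ref{lem.norm} and~\ref{lem.point} answer it for stationary circuits and lead to the integers $\nu_n$.

For the first question, let $\Gamma$ be any group with a homomorphism $\deg\colon\Gamma\to\ZZ$, and let $H$ be the kernel. Let $\Delta$ be the normal subgroup of elements of $\Gamma$ with finitely many conjugates. Over prime rings, the link between such intersection problems and inner automorphisms is classical \cite{MP}. Since $RH$ need not even be semiprime, we combine Passman's $\Delta$-method \cite[Chapter~4]{Pas} with an elimination step modelled on the theory of generalised identities. We use Neumann's lemma \cite{Neu} that no group is a finite union of cosets of subgroups of infinite index.

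\begin{lemma}\label{lem.delta}
Let $\Gamma_0$ be a normal subgroup of finite index in $\Gamma$. Let $\Tt$ be the $R$-span of the operators $w\mapsto awb$ on $R\Gamma$, where $a,b\in\Gamma_0$ and $\deg(ab)=0$. Let $X\subseteq\Gamma$ be a finite set whose elements lie in distinct cosets of $\Delta$, and put $\Tt_X=\{T\in\Tt:T|_X=0\}$. Suppose that finitely many $y_j\in\Gamma$ and $u_j,w_j\in R\Gamma$ satisfy
\[
\sum_ju_jT(y_j)w_j=0\qquad\text{for all }T\in\Tt_X.
\]
Then $\sum_{y_j\in D}u_jy_jw_j=0$ for every coset $D$ of $\Delta$ that is disjoint from $X$.
\end{lemma}
\begin{proof}
We use induction on $|X|$. Suppose first that $X=\emptyset$. Fix $y\in D$ and put $d_j=y_jy^{-1}$, so that $d_j\in\Delta$ exactly when $y_j\in D$. The centraliser $\Gamma_1$ in $\Gamma_0$ of those $d_j$ that lie in $\Delta$ has finite index in $\Gamma$. For $a\in\Gamma_1$, the operator $T(w)=awy^{-1}a^{-1}y$ gives
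\[
\sum_{y_j\in D}u_jy_jw_j=-\sum_{y_j\notin D}u_j(ad_ja^{-1})yw_j.
\]
Suppose that some $\gamma$ lies in the support of the left side. Then for each $a\in\Gamma_1$ there is a $d_j\notin\Delta$ such that $ad_ja^{-1}$ lies in the finite set $\supp(u_j)^{-1}\gamma\supp(yw_j)^{-1}$. So $\Gamma_1$ is covered by finitely many cosets of the centralisers in $\Gamma_1$ of these $d_j$. These centralisers have infinite index, contrary to Neumann's lemma.

Now let $X=X'\sqcup\{z\}$. For $T',T''\in\Tt_{X'}$ define
\[
T(w)=T'(z)z^{-1}T''(w)-T'(w)z^{-1}T''(z).
\]
Both $T'(z)z^{-1}$ and $z^{-1}T''(z)$ lie in $R[\Gamma_0\cap H]$, so $T\in\Tt$. Also $T$ vanishes on $X'$ and at $z$. Hence
\[
\sum_ju_jT'(z)z^{-1}T''(y_j)w_j-\sum_ju_jT'(y_j)z^{-1}T''(z)w_j=0.
\]
Fix $T''$ and apply the inductive hypothesis to this identity in $T'$, with the coset $D$. Since $z\notin D$, we obtain
\[
\sum_{y_j\in D}u_jy_jz^{-1}T''(z)w_j=0\qquad\text{for all }T''\in\Tt_{X'}.
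\]
The coset $\Delta z$ is disjoint from $X'$. A second application of the inductive hypothesis therefore replaces $T''(z)$ by $z$, which is the assertion.
\end{proof}

\begin{prop}\label{prop.groupring}
For a nonzero ideal $J$ of $R\Gamma$ the following are equivalent.
\begin{enumerate}
\item There is a nonzero ideal $\fn\subseteq J$ of $R\Gamma$ with $\fn\cap RH=0$.
\item We have $\Delta\not\subseteq H$.
\item The group $\Gamma$ has a central element of positive degree.
\end{enumerate}
\end{prop}
\begin{proof}
(1)$\Rightarrow$(2) Suppose that $\Delta\subseteq H$ and that $\fn$ is an ideal with $\fn\cap RH=0$. Let $f\in\fn$ have degree-zero component $f_0$. Choose a set $X$ of representatives for the cosets of $\Delta$ that meet $\supp(f-f_0)$. Each element of this support is $dz$ with $d\in\Delta$ and $z\in X$. Let $\Gamma_0$ be the centraliser of all conjugates of these finitely many $d$; it is normal of finite index. For $T\in\Tt_X$ we have $T(dz)=dT(z)=0$. As $T$ preserves degrees and ideals,
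\[
T(f_0)=T(f)\in\fn\cap RH=0.
\]
Since $X\cap H=\emptyset$, Lemma~\ref{lem.delta} shows that $f_0$ vanishes on every coset of $\Delta$ in $H$. So $f_0=0$. The same holds for every translate $f\gamma$, so $f=0$.

(2)$\Rightarrow$(3) Let $\gamma_1,\dots,\gamma_k$ be a finite conjugacy class of positive degree. Its centraliser is normal of some finite index $m$, and so contains each $\gamma_i^m$. Thus the $\gamma_i^m$ commute with one another and are permuted by conjugation. Their product is central and has positive degree.

(3)$\Rightarrow$(1) If $z$ is such an element, take $\fn=(1-z)J$. For $b\ne0$, the lowest component of $b$ and the highest component of $-zb$ both survive in $(1-z)b$, and they have different degrees.
\end{proof}

We pass to the second question. Conditions on sums over cosets, like the one below, are familiar from the study of singular functions; see for instance \cite{Aak,BGHL}.

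\begin{lemma}\label{lem.norm}
Let $\Kk$ be a finite set of subgroups of a group $C$ that is closed under conjugation. Let $\nu$ be the characteristic of $\ZZ C/\langle\widehat K:K\in\Kk,\ |K|<\infty\rangle$. Then some nonzero $a\in RC$ maps to zero in $R[C/K]$ for every $K\in\Kk$ if and only if $\nu r=0$ for some nonzero $r\in R$.
\end{lemma}
\begin{proof}
For finite $K$, the element $a$ maps to zero in $R[C/K]$ exactly when $a\widehat K=0$. Let $\ff$ be the set of $a\in RC$ for which this holds for all finite $K\in\Kk$. It is a two-sided ideal because $\Kk$ is closed under conjugation.

We first show that the infinite members $K_1,\dots,K_m$ of $\Kk$ are irrelevant. The intersection $C_0$ of their normalisers has finite index in $C$, so each $K_i\cap C_0$ is infinite. Let $0\ne a\in\ff$. No nonzero element of $RC$ is invariant under right translation by an infinite subgroup. We can therefore choose $k_i\in K_i\cap C_0$ successively so that
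\[
a'=a(1-k_1)\cdots(1-k_m)\ne0.
\]
Then $a'\in\ff$. Since $k_i$ fixes $hK_i$ for every $h\in C_0$, the element $a'$ also maps to zero in each $R[C/K_i]$. So it suffices to decide when $\ff\ne0$.

By Dietzmann's lemma \cite[14.5.7]{Rob}, a finite conjugation-invariant set of elements of finite order generates a finite normal subgroup. So the finite members of $\Kk$ generate a finite group $F$. Decomposing along the cosets $hF$ shows that $\ff\ne0$ if and only if $\ff\cap RF\ne0$. Let $\fk=\sum_K\ZZ F\widehat K$, the sum being over the finite $K\in\Kk$. This is an ideal of $\ZZ F$, and the ideal that it generates in $\ZZ C$ is $\bigoplus_{hF}h\fk$. Hence $\ZZ F/\fk$ has characteristic $\nu$.

A function $F\to R$ lies in $\ff$ exactly when its sum over each coset $hK$ is zero, that is, when its additive extension to $\ZZ F$ kills $\fk$. Thus
\[
\ff\cap RF\cong\operatorname{Hom}_{\ZZ}(\ZZ F/\fk,R).
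\]
The additive group of $\ZZ F/\fk$ is finitely generated, is killed by $\nu$, and has $\ZZ/\nu\ZZ$ as a direct summand. This includes the case $\nu=0$. So it has a nonzero homomorphism to $R$ exactly when $\nu$ kills a nonzero element of $R$.
\end{proof}

For $x\in E^\infty$ let $J_x=L\cap R\Gamma_x$ be the set of elements of $L$ supported in $\Gamma_x$. It is closed under taking homogeneous components and under multiplication by bisections through elements of $\Gamma_x$. So it is a graded ideal of $R\Gamma_x$. Likewise $J_y=\gamma J_x\gamma^{-1}$ for $\gamma\in\Gg_{yx}$.

\begin{lemma}\label{lem.point}
Let $(\alpha,g)$ be a stationary $G$-circuit with fixed path $x$. Then $J_x\ne0$ if and only if $\nu_nr=0$ for some $n\ge|\alpha|$ and some nonzero $r\in R$.
\end{lemma}
\begin{proof}
Being graded, $J_x$ is nonzero if and only if $J_x\cap RH_x\ne0$. By Lemma~\ref{lem.circuit}(3), this means that $[a]\in L$ for some nonzero $a\in RC$. Fix $a\in RC$ and put $f=p_{v,a}$. For $h\in C$ both $p_{v,h}$ and its adjoint commute with $t$, so $f$ commutes with $t$ and $t^*$. Let $\varepsilon=p_v-tt^*$ and $\varepsilon_n=t^n\varepsilon t^{*n}$. The $\varepsilon_n$ with $n\ge0$ are the indicator functions of the sets $Z(\alpha^{(n)})\setminus Z(\alpha^{(n+1)})$, which partition $Z(v)\setminus\{x\}$. Moreover
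\begin{equation}\label{eq.annulus}
\varepsilon_nf\varepsilon_n=f\varepsilon_n=t^n(f\varepsilon)t^{*n}.
\end{equation}

We claim that $[a]\in L$ if and only if $f\varepsilon=0$. If $f\varepsilon=0$, then by \eqref{eq.annulus} $f$ is supported on arrows with source $x$, and so $f=[a]$. Conversely, suppose that $[a]\in L$. Lemma~\ref{lem.local}(1) gives $1_V(f-[a])1_V=0$ for a neighbourhood $V$ of $x$. As $[a]\varepsilon_n=0$, we get $\varepsilon_nf\varepsilon_n=0$ for large $n$. Since $t^{*n}t^n=p_v$, equation \eqref{eq.annulus} gives $f\varepsilon=0$.

Next, $f\varepsilon=0$ if and only if there is an $n\ge|\alpha|$ such that $a$ maps to zero in $R[C/C_\beta]$ for all $\beta\in\Omega_n$. This condition is sufficient because $p_{v,h}s_\beta$ depends only on $hC_\beta$ and $\varepsilon=\sum_{\beta\in\Omega_n}s_\beta s_\beta^*$. For necessity, let $y\in Z(v)\setminus Z(\alpha)$. Two elements $h,k\in C$ have the same germ at $y$ exactly when $hC_\beta=kC_\beta$ for all long prefixes $\beta$ of $y$. Since $f$ vanishes on the arrows with source $y$, the element $a$ maps to zero in $R[C/C_\beta]$ for some prefix $\beta$ of $y$. This persists when $\beta$ is extended. Compactness of $Z(v)\setminus Z(\alpha)$ now supplies $n$.

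The result follows from Lemma~\ref{lem.norm}, applied to $\Kk=\{C_\beta:\beta\in\Omega_n\}$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Statement (1) fails exactly when $L$ has a nonzero ideal $N$ with $N\cap\Dd=0$.

Suppose that $N$ is such an ideal. By \eqref{eq.translate}, $N_x\ne0$ for all $x$ in some orbit. By Lemma~\ref{lem.core} with $I=0$, we have $N_x\cap RH_x=0$ and every $f\in N$ has finite support. Hence $f_{xx}=1_Vf1_V\in N$ for small $V$, so $N_x\subseteq N\cap J_x$. By Proposition~\ref{prop.groupring}, $\Gamma_x$ has a central element of positive degree. By Lemma~\ref{lem.circuit} we may move $x$ within its orbit so that this element is the arrow $\tau$ of a $G$-circuit, and that circuit is stationary. As $J_x\ne0$, Lemma~\ref{lem.point} shows that (2) fails.

Conversely, suppose that (2) fails for some stationary circuit. Then $J_x\ne0$ by Lemma~\ref{lem.point}. The centraliser of $\tau$ contains the finite-index subgroup $H_x\langle\tau\rangle$ of $\Gamma_x$, so $\tau$ has finitely many conjugates. Proposition~\ref{prop.groupring} gives a nonzero ideal $\fn\subseteq J_x$ of $R\Gamma_x$ with $\fn\cap RH_x=0$. By translation, $\fn$ has no nonzero homogeneous element. Let $N$ be the sum of the sets $\gamma\fn\eta$, where $s(\gamma)=x=r(\eta)$. For $b\in\fn$ we have $\gamma b\eta=1_\Theta b1_{\Theta'}$ whenever $\Theta\ni\gamma$ and $\Theta'\ni\eta$ are basic bisections. So $N$ is a nonzero ideal of $L$. Each nonzero entry of an element of $N$ lies in some $\gamma\fn\eta$ and hence is not homogeneous. Therefore $N\cap\Dd=0$.
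\end{proof}

\begin{remark}
The first half of the proof gives a uniqueness theorem with no hypothesis on the action. A ring homomorphism on $L$ is injective if and only if it is injective on $\Dd$ and on $J_x$ for the fixed path $x$ of each stationary circuit that violates (2).
\end{remark}

\subsection{Special cases and examples}
In two important situations the integers $\nu_n$ drop out of the criterion.

\begin{cor}\label{cor.cases}
Consider the equivalent conditions of Theorem~A.
\begin{enumerate}
\item If $\Gg$ is Hausdorff, they hold if and only if every stationary $G$-circuit has an entry.
\item If $G$ is torsion-free, they hold if and only if for every stationary $G$-circuit there is a path in $Z(v)\setminus Z(\alpha)$ no prefix of which is strongly fixed by a nontrivial element of $C$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) For a circuit without an entry, $\Omega_n=\emptyset$ and $\nu_n=0$. If there is an entry, then $x$ is not isolated in $E^\infty$. Elements of $L$ are locally constant when $\Gg$ is Hausdorff, so $J_x=0$. Now apply Lemma~\ref{lem.point}.

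(2) Here $\nu_n=1$ if $C_\beta$ is trivial for some $\beta\in\Omega_n$, and $\nu_n=0$ otherwise. Since $C_\beta\subseteq C_{\beta\mu}$, the assertion follows from K\"onig's lemma.
\end{proof}

\begin{example}
Let $E$ be a single loop $e$, and let $G=\ZZ$ with $\varphi(l,e)=2l$. No circuit has an entry. But $\theta$ is always multiplication by $2^{|\alpha|}$ on $\ZZ$, so no circuit is stationary. The grading hypothesis can therefore be omitted over every ring.
\end{example}

\begin{example}\label{ex.primes}
Let $\Pi$ be a nonempty set of primes, let $V_p=(\ZZ/p\ZZ)^2$, and let $G=\bigoplus_{p\in\Pi}V_p$. The graph has one vertex for each $p\in\Pi$. This vertex carries a loop $e_p$, and a loop $e_K$ for each of the $p+1$ subgroups $K\le V_p$ of order $p$. Let $G$ act trivially. Let $\varphi(\cdot,e_p)$ be the projection onto $V_p$, and let $\varphi(\cdot,e_K)$ be this projection followed by an endomorphism of $V_p$ with kernel $K$.

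Every circuit $(\alpha,g)$ at this vertex has $C\subseteq V_p$. If $\alpha$ is not a power of $e_p$, then $\beta=e_p^n$ lies in $\Omega_n$ and $C_\beta$ is trivial, so $\nu_n=1$. If $\alpha$ is a power of $e_p$, then the circuit is stationary and $C=V_p$. The groups $C_\beta$ with $\beta\in\Omega_n$ are then nontrivial and include every $K$. The augmentation shows that $p\mid\nu_n$. Since $\sum_K\widehat K=p+\widehat{V_p}$ and $\widehat{V_p}$ is a multiple of each $\widehat K$, we get $\nu_n=p$. Over a field, then, the grading hypothesis can be omitted exactly when the characteristic is not in $\Pi$.
\end{example}

\section{Proof of Theorem~B}
\label{sec.three}

We begin with the graded ideals and with the ideals $\widetilde I$. After proving the theorem we compute its local ingredients from a circuit. The first proposition is a self-similar version of the description of graded ideals in \cite{CO}.

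\begin{prop}\label{prop.graded}
For every ideal $N$ of $L$, the ideal $N\cap\Dd$ of $\Dd$ is invariant. If $\fa$ is invariant and $I$ is the ideal of $L$ that it generates, then $I\cap\Dd=\fa$.
\end{prop}
\begin{proof}
For $a\in\Dd$ the elements $s_e^*as_{e'}$ lie in $\Dd$, and
\begin{equation}\label{eq.refine}
a=\sum_{e,e'\in E^1}s_e(s_e^*as_{e'})s_{e'}^*.
\end{equation}
This gives the first assertion. Now let $\fa$ be invariant, and consider the span of the elements $s_\alpha as_\beta^*$ with $a\in\fa$. By \eqref{eq.refine} it contains $\fa$, and we may lengthen $\alpha$ and $\beta$ simultaneously as much as we wish. The relations \eqref{eq.rel} then show that the span is an ideal, so it equals $I$.

Let $d\in I\cap\Dd$. After taking degree-zero components and lengthening, we can write $d$ as a sum of such elements with $|\alpha|=|\beta|=n$ for a single $n\ge1$. So $s_\alpha^*ds_\beta\in\fa$ for all $\alpha,\beta\in E^n$. Applying invariance $n$ times gives $d\in\fa$.
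\end{proof}

\begin{lemma}\label{lem.tilde}
If $I$ is a graded ideal of $L$, then $\widetilde I=\{f\in L:\Sigma_I(f)\text{ is finite}\}$, and this is a graded ideal containing $I$.
\end{lemma}
\begin{proof}
Suppose that the finite set $F\subseteq E^\infty$ witnesses $f\in\widetilde I$. Each $x\notin F$ has a prefix $\beta$ with $f1_{Z(\beta)}\in I$, so $\Sigma_I(f)\subseteq E^\infty\times F$. As each column of $(f_{yx})$ has finitely many nonzero entries, $\Sigma_I(f)$ is finite. Conversely, suppose that $\Sigma_I(f)$ is finite and let $F$ be its set of second coordinates. If $Z(\beta)$ misses $F$, then $f1_{Z(\beta)}\in I$ by Lemma~\ref{lem.local}(2), so $fs_\beta\in I$.

It now follows from \eqref{eq.matrix} and \eqref{eq.translate} that $\widetilde I$ is an ideal containing $I$. Each $I_{yx}$ is graded, so $\Sigma_I(f_n)\subseteq\Sigma_I(f)$ for every homogeneous component $f_n$ of $f$. Hence $\widetilde I$ is graded.
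\end{proof}

\begin{proof}[Proof of Theorem~B]
Let $N$ be an ideal, let $\fa=N\cap\Dd$, and let $I$ be the ideal generated by $\fa$. Proposition~\ref{prop.graded} shows that $\fa$ is invariant. Lemmas~\ref{lem.core} and~\ref{lem.tilde} give $I\subseteq N\subseteq\widetilde I$ and $N_x\cap RH_x\subseteq I_x$ for every $x\in E^\infty$. So the pair attached to $N$ has the stated form, and $N_x=I_x$ whenever $x$ is not periodic.

The map clearly preserves order. Suppose that the pair of $N$ is contained in the pair of an ideal $N'$. Then $I\subseteq N'$, so $N_x\subseteq N'_x$ for aperiodic $x$ as well as for $x\in P$. By \eqref{eq.translate}, $N_{yz}\subseteq N'_{yz}$ for all $y$ and $z$. Lemma~\ref{lem.local}(2) gives $N\subseteq N'$. Thus the map is an order embedding.

To prove that it is onto, take a pair $(\fa,(\fn_x))$ as in the statement, with associated ideal $I$. If $y$ and $z$ lie in the orbit of $x\in P$, put $\fn_{yz}=\gamma\fn_x\eta$ for any $\gamma\in\Gg_{yx}$ and $\eta\in\Gg_{xz}$. The choice is immaterial because $\fn_x$ is an ideal. For all other $y$ and $z$ put $\fn_{yz}=I_{yz}$. Define
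\[
N=\{f\in L:f_{yz}\in\fn_{yz}\text{ for all }y,z\in E^\infty\}.
\]
By \eqref{eq.matrix} and \eqref{eq.translate}, this is an ideal containing $I$.

A homogeneous element of $\gamma\fn_x\eta$ is a translate by arrows of an element of $\fn_x\cap RH_x\subseteq I_x$. So every homogeneous $f\in N$ has $\Sigma_I(f)=\emptyset$ and lies in $I$. By Proposition~\ref{prop.graded}, $N\cap\Dd=I\cap\Dd=\fa$.

Let $x\in P$. Certainly $N_x\subseteq\fn_x$. Given $b\in\fn_x\subseteq\widetilde I_x$, choose $f\in\widetilde I$ with $f_{xx}=b$. As $\Sigma_I(f)$ is finite, we have $\Sigma_I(1_Vf1_V)\subseteq\{(x,x)\}$ for a small compact open neighbourhood $V$ of $x$. Then $1_Vf1_V\in N$, so $b\in N_x$. Hence $N$ maps to the given pair.

Finally, an ideal $N$ is graded if and only if $N=I$, by Lemma~\ref{lem.core}(1). This gives the last assertion.
\end{proof}

By Lemma~\ref{lem.circuit} we may take $P$ to consist of fixed paths of circuits. For such an $x$, a graded ideal of $R\Gamma_x$ is generated by its intersection with $RH_x$, and so by the elements $[a]$, $a\in RG_x$, that it contains. The next lemma therefore determines $I_x$ and $\widetilde I_x$.

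\begin{lemma}\label{lem.explicit}
Let $I$ be a graded ideal of $L$, let $x$ be the fixed path of a $G$-circuit, and let $a\in RG_x$.
\begin{enumerate}
\item We have $[a]\in I_x$ if and only if $p_{v,\theta^n(a)}\in I$ for some $n$.
\item We have $[a]\in\widetilde I_x$ if and only if there is an $n$ such that $p_{v,\theta^n(a)}s_\beta\in I$ for every $\beta\in vE^*$ that is not a prefix of $x$.
\end{enumerate}
In particular, if $\widetilde I_x\ne I_x$, then there is an $a\in RG_x$ such that, for all $\beta\in vE^*$,
\begin{equation}\label{eq.witness}
p_{v,a}s_\beta\notin I\quad\Longleftrightarrow\quad\beta\text{ is a prefix of }x.
\end{equation}
\end{lemma}
\begin{proof}
Since $[\theta^n(a)]=\tau^{-n}[a]\tau^n$, the conditions in (1) and (2) are sufficient. With $V=Z(\alpha^{(n)})$ we have
\[
p_{v,\theta^n(a)}=t^{*n}(1_Vp_{v,a}1_V)t^n.
\]
So necessity in (1) follows from Lemma~\ref{lem.local}(1). If $[a]\in\widetilde I_x$, the same lemma gives $1_Vp_{v,a}1_V\in\widetilde I$ for large $n$. After increasing $n$ we have $\Sigma_I(1_Vp_{v,a}1_V)\subseteq\{(x,x)\}$. Since $t$ acts injectively and fixes $x$, also $\Sigma_I(p_{v,\theta^n(a)})\subseteq\{(x,x)\}$. Lemma~\ref{lem.local}(2) now gives (2).

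For the last statement choose $a$ with $[a]\in\widetilde I_x\setminus I_x$, and replace it by the element $\theta^n(a)$ from (2). If $\beta$ is a prefix of $x$, then $(p_{v,a}s_\beta s_\beta^*)_{xx}=[a]\notin I_x$.
\end{proof}

\begin{remark}\label{rem.limit}
Deciding whether all ideals are graded includes a problem about arbitrary group rings. Let $\phi$ be an automorphism of $G$. Let $G$ act trivially on two loops $e,e'$ at one vertex, with $\varphi(g,e)=g$ and $\varphi(g,e')=\phi(g)$. Then $\Dd=RG$, and $\fa$ is invariant exactly when $\phi(\fa)\subseteq\fa$. If a non-graded ideal meets $\Dd$ in $\fa$, then \eqref{eq.witness} gives an $a\notin\fa$ with $\phi(a)\in\fa$. Conversely, such an $a$ gives $[a]\in\widetilde I_x\setminus I_x$ at $x=ee\cdots$. Here $\tau$ is central, so Theorem~B applies with $\fn_x=I_x+(1-\tau)\widetilde I_x$. Thus $L$ has a non-graded ideal if and only if $\phi$ maps some ideal of $RG$ properly into itself.
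\end{remark}

\section{Proof of Theorem~C}
\label{sec.four}

We first recall the Katsura triple $(\ZZ,E,\varphi)$ of $A$ and $B$, for which $\Oo^{\mathrm{alg}}_{A,B}(R)\cong L_R(\ZZ,E)$ by \cite[Section~1]{HPSS}. The graph has edges $e_{ijn}$, $0\le n<A_{ij}$, with range $i$ and source $j$. The group $\ZZ$ fixes the vertices, and
\[
l\cdot e_{ijn}=e_{ijn'},\qquad\text{where}\quad lB_{ij}+n=\varphi(l,e_{ijn})A_{ij}+n'.
\]
By induction on length,
\begin{equation}\label{eq.weight}
l\cdot\beta=\beta\quad\Longleftrightarrow\quad l\rho(\mu)\in\ZZ\text{ for every prefix }\mu\text{ of }\beta,
\end{equation}
and in that case $\varphi(l,\beta)=l\rho(\beta)$. So the stabiliser of $\beta$ is $m(\beta)\ZZ$, where $m(\beta)$ is the least common denominator of the weights of its prefixes.

A \emph{closed path} at $v$ has positive length, range $v$ and source $v$. It is a \emph{first-return path} if it visits $v$ only at its ends. Two paths are \emph{parallel} if they visit the same sequence of vertices. The $\ZZ$-circuits are the pairs $(\alpha,g)$ with $\alpha$ closed, and $\theta$ is multiplication by $\rho(\alpha)$.

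We need an elementary fact in the spirit of the Skolem--Mahler--Lech theorem.

\begin{lemma}\label{lem.zeros}
Let $u$ be a unit of a commutative ring $S$, let $F\in S[T,T^{-1}]$, and let $Y=\{k\in\ZZ:F(u^k)=0\}$. There is an $M\ge1$ such that each residue class modulo $M$ is either contained in $Y$ or has finite intersection with $Y$.
\end{lemma}
\begin{proof}
The conclusion passes to multiples of $M$, and hence to finite intersections of such sets. We may replace $S$ by a finitely generated subring. By primary decomposition, that subring embeds in a finite product of Artinian local rings. So suppose that $S$ is Artinian local, with residue field $\kappa$.

If the image of $u$ in $\kappa$ is not a root of unity, then $u^k-u^{k'}$ is a unit for $k\ne k'$. By Vandermonde's determinant, either $F=0$ or $Y$ is finite. Otherwise $u^M=1+z$ for some $M\ge1$ and some nilpotent $z$. If $\kappa$ has characteristic $p>0$, then $p$ is nilpotent in $S$. So $1+z$ has finite order and $Y$ is periodic. If $\kappa$ has characteristic zero, then $\QQ\subseteq S$. By the binomial series, each function $j\mapsto F(u^i(1+z)^j)$ on $\ZZ$ is a polynomial with values in a $\QQ$-vector space. It vanishes identically or only finitely often.
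\end{proof}

\begin{proof}[Proof of Theorem~C(1)]
By Corollary~\ref{cor.cases}(2), such an ideal exists exactly when there is a stationary circuit for which every path in $Z(v)\setminus Z(\alpha)$ has a prefix strongly fixed by a nonzero element of $C$.

Suppose that $(\alpha,g)$ is such a circuit. If it has no entry, then $Z(v)=\{x\}$ and $G_x=\ZZ$. Stationarity forces $\rho(\alpha)\in\{0,1\}$, so (a) or (b) holds. If it has an entry, then $C\ne0$, so $\rho(\alpha)=1$. A path strongly fixed by a nonzero integer has weight zero. Every path in $Z(v)$ other than $\alpha\alpha\cdots$ has the form $\alpha^ky$ with $y\in Z(v)\setminus Z(\alpha)$. So (b) holds.

Conversely, in case (a) the circuit $(\alpha,0)$ is stationary and has no entry. In case (b) no other path is parallel to $\alpha$, so $\ZZ$ fixes $x=\alpha\alpha\cdots$. The circuit $(\alpha\alpha,0)$ is then stationary with $C=\ZZ$. Every other path in $Z(v)$ has a prefix $\beta$ of weight zero, and $m(\beta)$ strongly fixes $\beta$.
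\end{proof}

\begin{proof}[Proof of Theorem~C(2)]
\emph{Necessity.} Suppose that there is a non-graded ideal. By Theorem~B there are a graded ideal $I$ and a circuit $(\alpha,g)$, with fixed path $x$, such that $\widetilde I_x\ne I_x$. Put $u=p_{v,1}$, a unit of $p_vLp_v$. Lemma~\ref{lem.explicit} gives a Laurent polynomial $F$ over $R$, with exponents in $G_x$, such that for $\beta\in vE^*$
\begin{equation}\label{eq.F}
F(u)s_\beta\notin I\quad\Longleftrightarrow\quad\beta\text{ is a prefix of }x.
\end{equation}
In particular $F(u)\notin I$. If $\beta$ is parallel to a prefix $\mu$ of $x$, then \eqref{eq.weight} gives $F(u)s_\mu=s_\mu s_\beta^*F(u)s_\beta$, and so $\beta=\mu$ by \eqref{eq.F}. Hence $m(\mu)=1$ for every prefix $\mu$ of $x$.

Let $\beta$ be a closed path at $v$. Put $m=m(\beta)$ and write $F(T)=\sum_{0\le i<m}T^iF_i(T^m)$. Then
\[
F(u)s_\beta=\sum_{0\le i<m}u^is_\beta F_i(u^{m\rho(\beta)}).
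\]
Since $(u^is_\beta)^*u^js_\beta=\delta_{ij}p_v$ for $0\le i,j<m$, it follows that
\begin{equation}\label{eq.parts}
F(u)s_\beta\in I\quad\Longleftrightarrow\quad F_i(u^{m\rho(\beta)})\in I\text{ for all }i.
\end{equation}
Suppose that $m>1$ and that $m$ exceeds every difference of two exponents of $F$. Then $\beta$ is not a prefix of $x$, and each $F_i$ has at most one term. By \eqref{eq.F} and \eqref{eq.parts}, $rp_v\in I$ for every coefficient $r$ of $F$. This contradicts $F(u)\notin I$. So the numbers $m(\beta)$ are bounded, which is (a). In particular each $\rho(\beta)$ is an integer.

Let $Y=\{k\in\ZZ:F(u^k)\in I\}$. We have $F(u^{\rho(\beta)})=\sum_iu^{i\rho(\beta)}F_i(u^{m\rho(\beta)})$, and $m=1$ if $\beta$ is a prefix of $x$. So \eqref{eq.F} and \eqref{eq.parts} give, for closed paths $\beta$ at $v$,
\begin{equation}\label{eq.Y}
\rho(\beta)\notin Y\quad\Longleftrightarrow\quad\beta\text{ is a prefix of }x.
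\end{equation}
The path $x$ is a concatenation of paths parallel to $\alpha$, so it factors as $\lambda_1\lambda_2\cdots$ into first-return paths at $v$. The path $\lambda_k\lambda_1\cdots\lambda_{k-1}$ has the same weight as $\lambda_1\cdots\lambda_k$, so by \eqref{eq.Y} it is a prefix of $x$. Thus every $\lambda_k$ equals $\lambda:=\lambda_1$. Put $w=\rho(\lambda)$. If $b$ is the weight of any other first-return path at $v$, then \eqref{eq.Y} gives
\begin{equation}\label{eq.wb}
w^n\notin Y\quad\text{and}\quad w^nb^j\in Y\qquad\text{for all }n,j\ge1.
\end{equation}

If $w=0$, then \eqref{eq.wb} shows that there is no other first-return path, and we take $q=1$. Suppose that $w\ne0$. Apply Lemma~\ref{lem.zeros} to the image of $R[u,u^{-1}]$ in $L/I$. Replace $M$ by a multiple that is divisible by some prime not dividing $w$. Let $q>1$ be the largest divisor of $M$ coprime to $w$, and choose $n\ge1$ such that $M/q$ divides $w^n$. Suppose that some $b$ as above is coprime to $q$. Then $b\ne0$, and $w^nb^j\equiv w^n\pmod M$ for infinitely many $j$. If $|b|\ge2$, the class of $w^n$ contains infinitely many elements of $Y$, so $w^n\in Y$. If $|b|=1$, then $w^n=w^nb^2\in Y$. Both contradict \eqref{eq.wb}. This proves (b).

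\emph{Sufficiency.} Suppose that (a) and (b) hold. We may assume that $q=q_1\cdots q_d$ is a product of distinct primes, with $d=0$ allowed. Let $\lambda$ be the first-return path in (b), and put $w=\rho(\lambda)$. By uniqueness no other path is parallel to $\lambda$. So the circuit $(\lambda,0)$ has $x=\lambda\lambda\cdots$ and $G_x=\ZZ$, and $H_x\cong\varinjlim(\ZZ,w)$ by Lemma~\ref{lem.circuit}.

By (a), some $m\ge1$ fixes every closed path at $v$. Let $Q$ be the largest divisor of $mq$ whose prime factors all divide $q$. The integer $l_i=mq/q_i$ is a multiple of $m$ and has order $q_i$ in $\ZZ/Q\ZZ$. Let $H_x^Q$ be the group of $Q$th powers in the abelian group $H_x$. Since $w$ is coprime to $Q$, the quotient $H_x/H_x^Q$ is cyclic of order $Q$, generated by $[1]$. The group $\Gamma_x/H_x^Q$ is finite-by-cyclic, so its centre has finite index and contains the image of $\tau^k$ for some $k\ge1$. Hence $\Lambda=H_x^Q\langle\tau^k\rangle$ is a normal subgroup of $\Gamma_x$ with $\Lambda\cap H_x=H_x^Q$.

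Let $W$ be the free $R$-module on the cosets $\gamma\Lambda$ of arrows $\gamma$ with source $x$. It is an $L$-module, induced as in \cite{Ste}, under
\[
f\cdot\gamma\Lambda=\sum_{s(\eta)=r(\gamma)}f(\eta)\,\eta\gamma\Lambda.
\]
Write $W=R[\Gamma_x/\Lambda]\oplus W'$, where $W'$ is spanned by the cosets with $r(\gamma)\ne x$. Put
\[
f=p_v\prod_{i=1}^d(p_v-u^{l_i})\in\Dd,\qquad\text{where }u=p_{v,1}.
\]
The $l_i$ have distinct prime orders modulo $Q$, so their $2^d$ subset sums are distinct modulo $Q$. Therefore $f\cdot\Lambda\ne0$.

We claim that $fW'=0$. It is enough to consider $\gamma\Lambda$ with $r(\gamma)\in Z(v)\setminus\{x\}$. We can write $\gamma=\gamma'\tau^{-n}$, where $\gamma'=[(\beta,j,v),x]$ and $\beta$ has range and source $v$. Since $r(\gamma)=\beta x\ne x$, the path $\beta$ has a first-return factor other than $\lambda$. By (b), some $q_i$ divides $\rho(\beta)$. Then $Q$ divides $l_i\rho(\beta)$, so $[l_i\rho(\beta)]\in\Lambda$. As $l_i$ fixes $\beta$ and $\Lambda$ is normal,
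\[
u^{l_i}\cdot\gamma\Lambda=\gamma'[l_i\rho(\beta)]\tau^{-n}\Lambda=\gamma\Lambda.
\]
The factors of $f$ commute, so $f\cdot\gamma\Lambda=0$.

Finally, $t^k$ maps $W'$ into itself and acts as the identity on $R[\Gamma_x/\Lambda]$. Hence $f-ft^k$ annihilates $W$, while its degree-zero component $f$ does not. The annihilator of $W$ is a non-graded ideal.
\end{proof}

\begin{example}
Let $A=\mat1111$, so that $E$ is strongly connected and satisfies Condition~(K). Over any nonzero ring, three different behaviours occur. For $B=\mat1001$, either loop satisfies (1b), so some nonzero ideal meets $\Dd$ trivially although every circuit has an entry. For $B=\mat3222$, every nonzero ideal meets $\Dd$ nontrivially, but (2) holds at the first vertex with $q=2$, so some ideal is not graded. For $B=\mat2222$, the first-return paths at each vertex have weights $2,4,8,\dots$, so every ideal is graded.
\end{example}

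\end{document}
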